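# Lagrangian isotopic but inequivalent monotone Lagrangians in Brieskorn–Pham hypersurfaces

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

For $n\ge3$ let
$$Y_{\mathbf a}=\{x^3+y^3+z_1^{a_1}+\dots+z_{n-1}^{a_{n-1}}=1\}\subset\mathbb C^{n+1},$$
with its standard Liouville form $\lambda$. A Lagrangian $L$ with Maslov class $\mu$ is *$\kappa$-monotone* if $[\lambda|_L]=\kappa\mu$. It is exact if $\kappa=0$ or $\mu=0$.

**Previous results.** Keating [K1, Theorem 5.13] proved the following for $n=3$, fixed $g$ and large $a_1,a_2$. For any even Maslov class and monotonicity constant, $Y_{\mathbf a}$ contains infinitely many *homologous* monotone Lagrangians $S^1\times\Sigma_g$ that are distinct up to *compactly supported* symplectomorphisms. Her proof counts holomorphic annuli and does not apply when $n\ge4$. In those dimensions her families are distinguished only up to Hamiltonian isotopy [K1, Proposition 7.1]. To my knowledge, these are the best results for arbitrary genus and Maslov class.

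Infinite families of inequivalent monotone tori were found by Auroux in $\mathbb C^3$ [A] and by Vianna in del Pezzo surfaces [V]. They are detected by Maslov index two discs, which do not exist in $Y_{\mathbf a}$ if the Lagrangian is exact or has minimal Maslov number greater than two. Infinite families of smoothly isotopic exact surfaces, distinct up to Hamiltonian isotopy, appear in [CG, CS].

**Theorem.** *Fix $n\ge3$ and $g\ge1$. There is a number $A(n,g)$ such that the following holds whenever all $a_i\ge A(n,g)$. For every $\mu\in2H^1(T^{n-2}\times\Sigma_g;\mathbb Z)$ and every $\kappa\ge0$, there are infinitely many $\kappa$-monotone Lagrangian embeddings $T^{n-2}\times\Sigma_g\to Y_{\mathbf a}$ with Maslov class $\mu$ such that:*

1. *any two are isotopic through Lagrangian embeddings;*
2. *no symplectomorphism of $Y_{\mathbf a}$ takes the image of one to the image of another.*

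For $n=3$ the hypersurfaces, genera, Maslov classes and constants are those of Keating's theorem. There are three improvements.

- The Lagrangians are **Lagrangian isotopic**, rather than just homologous.
- They are distinct under **all symplectomorphisms**, with no condition at infinity.
- The result holds in **every dimension $n\ge3$**.

We make no claim about complex dimension two or about $\mathbb C^3$.

**Method.** We count discs passing once through a divisor at infinity. These counts need not be invariant under symplectomorphisms. We show, however, that only finitely many boundary classes occur over the whole orbit of a given Lagrangian (§3). We then construct isotopic Lagrangians whose boundary classes grow without bound (§§4–7).

The divisor, and the idea of joining tori by spheres, come from [K1]. Section 3 combines two ideas of Seidel: deformation of the Fukaya category by a divisor [S2], and split-generation by vanishing cycles [S3]. The tori of §4 are modelled on mutations [V, PT], and their discs are counted in the manner of [A]. The use of polynomial convexity follows Duval and Sibony [DS].

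## 2. Conventions

Write $d^c\psi=-d\psi\circ J$. A *potential* on $\mathbb C^N$ is a smooth strictly plurisubharmonic (psh) function equal to $c|z|^2-c'$ outside a compact set. It gives a Liouville form $d^c\psi$, with complete Liouville flow, on every closed complex submanifold. We use three standard tools.

**(E) Extension.** A strictly psh function defined near a polynomially convex compact set agrees near that set with a potential. Indeed, the set is the zero set of a smooth psh exhaustion $\varrho\ge0$ that is strictly psh elsewhere [St, Theorem 1.3.8]. Cut off the given function, add a suitable convex function of $\varrho$, and use a regularised maximum near infinity.

**(M) Moser.** The Liouville forms of two potentials on a closed complex submanifold agree up to a constant factor, an exact form and a compactly supported isotopy.

**(T) Transport.** In a family of complex hypersurfaces, the flow orthogonal to the hypersurfaces gives exact symplectic maps between them. On a compact subset of the smooth locus it exists for a short time.

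All three work in compact smooth families, and are equivariant under complex conjugation when the data are. For conjugation-invariant $\psi$, the form $d^c\psi$ vanishes on $\mathbb R^N$. For the approximation theorems of Oka–Weil, Mergelyan and Bishop, see [FFW].

Let $\mathcal C$ be the affine space of polynomials $x^3+y^3+(\text{terms of degree}\le2)$.

**Lemma 1.** *Let $f:\mathbb C^{n-1}\to\mathcal C$ be polynomial of degree at most $d$, where $d\ge1$, and let $a_i\ge6d$. Put $\tilde f=f+\epsilon\sum z_i^{a_i}+c$, with $\epsilon\neq0$ and $c$ generic. Then $Y=\{\tilde f=0\}$, with any potential, is symplectomorphic to $Y_{\mathbf a}$.*

*Proof.* By (M) and Liouville rescaling, we may use the standard potential. Put $N=|x|^3+|y|^3+\sum|z_i|^{a_i}$. The lower terms of $\tilde f$ have weight at most $5/6$. Hence for large $N$,
$$|\nabla\tilde f|\ge C^{-1}N^{2/3},\qquad |\nabla N|\le C(|\nabla\tilde f|+N^{5/6}).$$
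Smoothness of the zero set is therefore an open condition on the coefficients, and it fails only inside a proper algebraic subset. Join $Y$ to $Y_{\mathbf a}$ through smooth members, changing $\epsilon$ only after the nonconstant lower terms have been removed.

While the lower terms vary, the transport field $V$ satisfies $|V|\le CN^{5/6}/|\nabla\tilde f|$. While $\epsilon$ varies, $|V|\le CN/|\nabla\tilde f|$ and $|\nabla N|\le C|\nabla\tilde f|$. In both cases $|dN(V)|\le C'N$, so transport is globally defined. ∎

From now on $Y$ denotes such a hypersurface. It is simply connected, so its symplectomorphisms are exact. Its closure $\bar Y\subset\mathbb C^{n-1}\times\mathbb P^2$ is smooth and has trivial canonical bundle. The complement $\bar Y\setminus Y$ consists of three disjoint copies of $\mathbb C^{n-1}$, one for each root of $x^3+y^3$. Let $D$ be the copy belonging to a fixed non-real root.

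## 3. A finiteness theorem

We use compatible almost complex structures that are standard outside a compact subset of $Y$. They may depend on the point of the domain.

Let $L\subset Y$ be closed, connected and exact, and let $0\ne\alpha\in H_1(L;\mathbb Z)$. Let $\mathcal M_\alpha(L)$ be the space of holomorphic maps $u:(\mathbb D,\partial\mathbb D)\to(\bar Y,L)$ with boundary class $\alpha$ that meet $\bar Y\setminus Y$ only at $u(0)\in D$, and do so transversally.

This space is compact. Outside a large compact set, change the potential to a multiple of $\log(1+|x|^2+|y|^2)+|z|^2$ plus a constant. The symplectic form then extends to $\bar Y$, and Stokes' theorem bounds the area. The maximum principle for $z$ confines the discs. Exactness excludes bubbles inside $Y$. A sphere bubble would use up the only intersection with $\bar Y\setminus Y$ and leave a constant disc, contrary to $\alpha\ne0$.

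For generic data $\mathcal M_\alpha(L)$ is thus a closed manifold. Define
$$b_\alpha(L)\in H^*(L;\mathbb F_2)$$
to be Poincaré dual to the cycle $u\mapsto u(1)$. By the same compactness argument, it is independent of the data and invariant under deformations that keep $L$ exact.

**The Fukaya category.** Let $\mathbb K$ be a field of characteristic two. We use the ungraded Fukaya category of closed exact Lagrangians with rank one $\mathbb K$-local systems. Here $HF(L,L)\cong H^*(L;\mathbb K)$ as a ring. For a Lagrangian sphere $V$ there is an exact triangle of twisted complexes
$$HF(V,L)\otimes V\xrightarrow{\ \mathrm{ev}\ }L\longrightarrow\tau_VL.\tag{1}$$
This is [S3, Corollary 17.17]; see [K2] for the ungraded setting. A local system on $L$ only weights the curve counts.

Counting Floer polygons in $\bar Y$ that meet $\bar Y\setminus Y$ once, at an interior marked point on $D$, defines a Hochschild cocycle $\beta=(\beta^0,\beta^1,\dots)$. This is the usual first-order deformation class [S2, Sh].

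The bounds above apply to these polygons. The only extra degeneration is one sphere bubble at the marked point. This sphere has Chern number zero, and it is simple because it meets $D$ once. It also meets the remaining polygon, which stays in a fixed compact subset of $Y$ where the data are generic. So the degeneration has codimension two and does not contribute.

Let $\beta_L\in HF(L,L)$ be the class of $\beta^0$. The cocycle equation gives
$$\beta_{L'}\circ e=e\circ\beta_L\qquad\text{for all }e\in HF(L,L').\tag{2}$$
Under the PSS isomorphism, for $L$ with local system $\rho$,
$$\beta_L=b_0+\sum_{\alpha\ne0}\rho(\alpha)\,b_\alpha(L),\qquad b_0\in H^*(L;\mathbb F_2),\tag{3}$$
and the sum is finite.

**Proposition 2.** *Suppose that $H_1(L;\mathbb Z)$ is torsion-free and that $L$ has odd intersection number with some $n$-cycle in $Y$. Then the set*
$$\operatorname{Supp}(L)=\{\alpha\ne0:\ b_{\phi_*\alpha}(\phi L)\ne0\text{ for some symplectomorphism }\phi\text{ of }Y\}$$
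*is finite.*

*Proof.* Let $\mathbb K$ be the fraction field of $\mathbb F_2[H_1(L;\mathbb Z)]$, and give $L$ the tautological local system. Let $V_1,\dots,V_r$ be a distinguished basis of vanishing cycles, with trivial local systems. Let $\mathcal A$ be the full subcategory on the $V_i$.

*Step 1: $L$ is a summand of a twisted complex over $\mathcal A$.* The singularity is weighted homogeneous. Hence a power of $\tau_{V_1}\cdots\tau_{V_r}$ is Hamiltonian isotopic to a boundary twist, which we may take supported away from $L$ ([S1, §4c], [K1, Lemma 2.4]). Composing the second arrows of (1) therefore gives an endomorphism $\nu$ of $L$ whose cone is a twisted complex over $\mathcal A$.

Suppose $\nu$ were invertible. The first map $L\to\tau_VL$ in the composition would be split injective. Then $\mathrm{ev}=0$, so $HF(V,L)=0$ and that map is an isomorphism. Continuing, $HF(V_i,L)=0$ for all $i$. This is impossible: the $V_i$ generate $H_n(Y)$, so some $L\cdot V_i$ is odd.

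Every noninvertible element of $H^*(L;\mathbb K)$ is nilpotent, so $\nu^k=0$ for some $k$. By the octahedral axiom, $L\oplus L=\operatorname{Cone}(\nu^k)$ is isomorphic to a twisted complex $(\mathcal T,\partial)$ over $\mathcal A$.

*Step 2: $\beta_L$ depends on finitely much data.* Any Hochschild cocycle $\beta$ extends to twisted complexes, with
$$\beta_{\mathcal T}=\Big[\sum_i\beta^i(\partial,\dots,\partial)\Big],$$
and (2) still holds. As $\partial$ is strictly triangular, the sum stops at an index $i_0$ depending only on $\mathcal T$. Since $L$ is a summand of $\mathcal T$, the class $\beta_L$ is determined by the restrictions of $\beta^0,\dots,\beta^{i_0}$ to $\mathcal A$.

*Step 3: varying $\phi$.* Fix a Liouville domain $Y_0\subset Y$ containing $L$ and the $V_i$, and fix data on it defining their Fukaya category. Given $\phi$, push these data forward to $\phi(Y_0)$ and extend them to be standard at infinity. By the integrated maximum principle [S3, Lemma 7.5], polygons in $Y$ stay in $\phi(Y_0)$. So the objects $\phi L,\phi V_i$ form exactly the same $A_\infty$-category.

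Counting polygons through $D$ now gives a Hochschild cocycle $\beta^\phi$ on this fixed category. Its restriction to $\mathcal A$ has coefficients in $\mathbb F_2$, and the morphism spaces of $\mathcal A$ are finite-dimensional. So its components of length at most $i_0$ on $\mathcal A$ take finitely many values as $\phi$ varies. By Step 2, so does $\beta^\phi_L$. By (3), the coefficient of the monomial $\alpha$ in $\beta_L^\phi$ is $\phi^*b_{\phi_*\alpha}(\phi L)$. The result follows. ∎

## 4. Tori in a cubic surface

On $\mathbb C^3$ with coordinates $v=(v_0,v_1,w)$, put
$$P=v_0v_1w-v_0^2-v_1^2-1,\qquad U=\{P=0\},\qquad Z_\epsilon=\{P-\epsilon(v_0^3+v_1^3+w^3)=0\}.$$
The affine surface $U$ is smooth. For small $\epsilon>0$, the curve at infinity
$$E_\epsilon=\{v_0v_1w=\epsilon(v_0^3+v_1^3+w^3)\}\subset\mathbb P^2$$
is smooth. Its real locus has two components, one of which is an oval $O$ in the positive triangle surrounding $[1:1:1]$.

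The projective surface $\bar Z_\epsilon$ is also smooth for all small $\epsilon>0$. Indeed, the base curve of the pencil meets infinity in nine distinct points, so it has finitely many singular points. Each of these is singular on at most one member. Away from the base curve, the pencil has finitely many critical values.

The positive locus $\delta=Z_\epsilon\cap\mathbb R_{>0}^3$ is a properly embedded plane. In logarithmic coordinates it is the boundary of the unbounded strictly convex set
$$\{(1+v_0^2+v_1^2+\epsilon(v_0^3+v_1^3+w^3))/(v_0v_1w)\le1\}.$$

For an exact torus $Q\subset Z_\epsilon$, define $\mathcal M_\alpha(Q)$ as in §3, using $(\bar Z_\epsilon,E_\epsilon)$ in place of $(\bar Y,D)$. The same compactness argument applies.

**Proposition 3.** *For some small $\epsilon_0>0$, the surface $Z=Z_{\epsilon_0}$, with its standard form, contains a compact set $Z^c=Z\cap(\text{ball})$ and a Lagrangian isotopy of tori $Q_s\subset\operatorname{int}Z^c$, $s\ge1$, such that:*

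*(a) Each $Q_s$ has Maslov class zero and meets $\delta$ transversally in one point.*

*(b) For each integer $j\ge1$, $Q_j$ is exact. There are classes $\alpha_j,\alpha_j'\in H_1(Q_j;\mathbb Z)$, both nonzero mod $2$, with $|\alpha_j\cdot\alpha_j'|=2(j+1)^2$. For $\alpha\in\{\alpha_j,\alpha_j'\}$ and every loop $c\subset Q_j$, the generic count satisfies*
$$\#\{u\in\mathcal M_\alpha(Q_j):u(0)\in O,\ u(1)\in c\}\equiv\alpha\cdot c\pmod2.\tag{4}$$

*Proof.* Define $v_{k+1}=wv_k-v_{k-1}$. Each triple $(v_j,v_{j+1},w)$ is a real polynomial coordinate system in which $P$ has the same form. On $U$ we have
$$v_{k-1}v_{k+1}=1+v_k^2.\tag{5}$$
Put
$$Q^0_j=\{|v_j|=|v_{j+1}|=\tfrac12\}\subset U.$$
This torus is totally real. It has Maslov class zero, since the volume form of $U$ is $\pm\, d\log v_j\wedge d\log v_{j+1}$.

*Exactness.* On the polynomial hull of $Q_j^0$ we have $P=0$ and $|v_j|,|v_{j+1}|\le\frac12$. There the function $v_{j+2}/(1+v_{j+1}^2)$ is a uniform limit of polynomials, and it is inverse to $v_j$. Hence $|v_j|=\frac12$ on the hull, and symmetrically $|v_{j+1}|=\frac12$. So $Q_j^0$ is polynomially convex. Applying (E) to the squared distance from $Q_j^0$ gives a conjugation-invariant potential $\psi_j$ for which it is exact Lagrangian.

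*Isotopy.* For $0\le s\le1$ put $X_s=v_j\,(4+4v_{j+1}^2)^{-s}$ on $\{|v_{j+1}|<1\}$. By (5), the tori
$$\{|X_s|=|v_{j+1}|=\tfrac12\}\subset U$$
join $Q_j^0$ to $Q^0_{j+1}$. Each meets the positive real locus transversally in one point.

Let $\chi$ equal $1$ near $0$ and vanish on $[\frac18,\infty)$. These tori are Lagrangian for
$$K\big(|X_s|^2+|v_{j+1}|^2+|P|^2\big)+\chi(|v_jv_{j+1}|)\,|w|^2.$$
The Levi form of the first term degenerates only in the direction $\partial_w$ along $\{v_jv_{j+1}=0\}$, and the second term is positive in that direction. So for large $K$ the sum is strictly psh on a polydisc containing the tori. Extend it by (E), and interpolate linearly to $\psi_j$ and $\psi_{j+1}$ at the two ends.

By (M) we obtain a Lagrangian isotopy for the standard form on $U$, exact at integer times. The function $|v|^2$ has compact critical set on $U$. So the backward Liouville flow, run for a time depending on $s$, brings the whole isotopy into a fixed compact set. Transport that set to $Z_{\epsilon_0}$ by (T). These maps commute with conjugation and preserve the positive real locus. This proves (a).

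*Discs in $U$.* Record boundary classes by the winding numbers of $(v_j,v_{j+1})$, and take
$$\alpha_j=(-j,-j-1),\qquad\alpha'_j=(j+2,-j-1).$$
These are nonzero mod $2$ and have determinant $2(j+1)^2$.

Consider holomorphic maps $u:\mathbb D\setminus0\to U$ with boundary on $Q_j^0$ in one of these classes, such that $v_0,v_1,w$ have at most simple poles at $0$. For $k\ge1$ the pole order of $v_k$ is at most $k$. The winding number of $v_{j+1}$ therefore forces
$$v_{j+1}=\tfrac12e^{i\varphi}z^{-j-1}.$$
It follows that both $v_1$ and $w$ have poles, that $v_k$ has pole order exactly $k$, and that $v_0$ is finite. By (5), the zeros of $v_j$ are among the $2j+2$ simple zeros of $1+v_{j+1}^2$. None occurs for $\alpha_j$, and all occur for $\alpha'_j$. Thus, respectively,
$$v_j=\tfrac12e^{i\vartheta}z^{-j}\qquad\text{or}\qquad v_j=\tfrac12e^{i\vartheta}z^{-j}\,\frac{z^{2j+2}+e^{2i\varphi}/4}{1+e^{-2i\varphi}z^{2j+2}/4}.$$

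Conversely, these formulas define maps of the required kind. The function $w=(1+v_j^2+v_{j+1}^2)/(v_jv_{j+1})$ has only a simple pole at $0$, and (5) gives the pole orders of $v_{j-1},\dots,v_0$.

Each family is a torus with coordinates $(\varphi,\vartheta)$. The point $u(0)$ is a smooth point of $\bar U$ on the line $\{v_0=0\}$ at infinity. Its coordinate on that line is $v_1/w=\lim v_j^{j+1}/v_{j+1}^j\in\mathbb C^*$, with argument
$$(j+1)\vartheta-j\varphi\qquad\text{or}\qquad(j+1)\vartheta+(j+2)\varphi.$$
Both linear forms are primitive. So the condition $v_1/w>0$ transversally cuts out one circle. This circle is an orbit of rotation of the domain, and along it $u(1)$ traces the boundary class.

*Regularity.* The volume form has a simple pole at infinity and constant phase on $Q_j^0$, so the linearised problem has index two. For a kernel element, $\dot v_{j+1}/v_{j+1}$ is holomorphic on $\mathbb D$ and imaginary on the boundary, hence constant. Subtracting a tangent vector to our family, we may assume $\dot v_{j+1}=0$. Then (5) shows that $\dot v_j$ vanishes at the zeros of $v_j$, so $\dot v_j/v_j$ is also an imaginary constant. The kernel is two-dimensional, and the discs are regular.

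*Passing to $Z$.* Transport $Q_j^0$ to $Z_\epsilon$ using $\psi_j$. As $\epsilon\to0$, discs in the two classes subconverge to those just listed: $z\,u(z)$ is bounded by the maximum principle, and exactness excludes boundary bubbling. By regularity, for small $\epsilon$ the moduli spaces are small perturbations of the two tori. Near the points $u(0)$, the oval $O$ converges to the half-line $v_1/w>0$. So (4) holds for small $\epsilon$, depending on $j$.

The count is invariant under deformations of the cubic surface, the potential and the exact torus. For small $\epsilon$, the Moser and Liouville deformations used above transport to $Z_\epsilon$. Performing them and then increasing $\epsilon$ to $\epsilon_0$ gives (4) for $Q_j$. ∎

Write $E=E_{\epsilon_0}$.

## 5. A loop of surfaces

### 5.1 Curves with prescribed winding numbers

For odd $k\ge3$ let $B_k=\{\eta^2=1-\zeta^k\}$. Its real locus is a properly embedded nonseparating line.

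**Lemma 4.** *Let $k=4r+3$. Fix a framing of $B_k$ and a primitive of an area form. For any integers $d_1,\dots,d_r$ there are disjoint exact simple closed curves $c_i$ with winding numbers $d_i$, each crossing the real locus once transversally. They lie in a compact set independent of the $d_i$.*

*Proof.* The surface has genus $2r+1$. View it as a punctured torus containing the real line, with $r$ genus two pieces attached away from that line.

A Dehn twist along a curve $e$ changes the winding number of $c$ by $\pm(c\cdot e)$ times that of $e$. By the Euclidean algorithm, every handle contains a nonseparating curve of winding number zero. Two such curves in the $i$th piece bound a pair of pants with a third nonseparating curve $e_i$. By Poincaré–Hopf, $e_i$ has winding number $\pm1$.

Take $r$ parallel curves dual to the real line. Let the $i$th run through the $i$th piece, crossing $e_i$ once. Twisting along $e_i$ gives it any winding number. The symplectic flow rotating an annulus around $e_i$ then changes its action by any prescribed amount. ∎

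### 5.2 The first block

The real locus cuts $E$ into two annuli. Let $C(t)$, $t\in S^1$, parametrise the core of one of them. This loop is homologous to $\pm O$.

The line through $C(t)$ and $\overline{C(t)}$ is real and has exactly one real intersection with $E$. Every real line meets the non-oval component, so this line misses $O$. Let $\ell_t$ be its equation, normalised by $\ell_t(1,1,1)=1$. Let $\Lambda$ be the convex hull of the forms $\ell_t$. Every $\ell\in\Lambda$ is positive on the positive cone over $O$, and hence on $\delta$.

For $\ell\in\Lambda$ use the coordinates
$$(\xi,\eta,\zeta)=A_\ell v=(v_0-w,\ v_1-w,\ \ell(v)).$$
The defining polynomial of $Z$ becomes a family $h^1_\ell(\zeta)$ of polynomials of degree at most three in $(\xi,\eta)$.

Call a compact component of the real zero set of such a polynomial $h$ an *oval* if $dh\neq0$ on it and $h>0$ inside it. As $\zeta\to+\infty$, the curves $\bar Z\cap\{\ell=\zeta\}$ converge to $E$. So we can choose $R$ such that, for all $\ell\in\Lambda$:

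- $A_\ell Z^c$ lies over $\{|\zeta|<R/2\}$;
- for each real $\zeta\ge R/2$, the slice of $\delta$ is a single oval.

Then $\delta\cap\{\ell\le R\}$ is a disc. Put $\Delta_1=\{|\zeta|\le R\}$.

### 5.3 The second block

Let $k=4g-1$ and $q=\xi^2+\eta^2-1+\zeta^k$, so that $B_k=\{\xi=q=0\}$. Let $B^c$ be the intersection of $B_k$ with a large ball. A conjugation-equivariant holomorphic retraction $\pi$ onto $B_k$ gives coordinates $(\xi,q,\pi)$ near $B^c$. By (E), choose a conjugation-invariant potential $\psi'$ equal to $|\xi|^2+|q|^2+|\pi|^2$ near $B^c$.

For small $\epsilon'>0$ put $h^2=\xi q-\epsilon'$. Its zero set contains the symplectic product
$$Z'=\{\xi q=\epsilon',\ \tfrac12\le|\xi/q|\le2\}\times B^c.$$
Frame $B^c$ using the residue volume form divided by $d\log\xi$. Lemma 4 gives disjoint exact tori
$$Q'_i=\{|\xi|=|q|\}\times c_i\subset Z',\qquad1\le i\le g-1,$$
with arbitrary Maslov indices $(0,2d_i)$.

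Let $\delta'$ be the part of the real zero set of $h^2$ with $\xi<0$. It is given by
$$1-\zeta^k=\xi^2+\eta^2+\epsilon'/|\xi|.$$
The right side is strictly convex and proper on the half-plane $\xi<0$. So $\delta'$ is a plane swept out by ovals, which shrink to a point as $\zeta$ increases. It meets each $Q_i'$ transversally once.

Translate $\zeta$ so that $Z'$ and the tip of $\delta'$ lie over the interior of a closed disc $\Delta_2$, centred on the real axis, disjoint from $\Delta_1$ and to its right. Join the discs by a real segment $I$, and put $\Omega=\Delta_1\cup I\cup\Delta_2$.

### 5.4 Joining the blocks

A real polynomial $h$ of degree at most three with an oval can be deformed, through such pairs, to $1-\xi^2-\eta^2$. The following procedure does this smoothly in compact families.

On a line through an interior point of the oval, $h$ has two real roots, so all its roots are real. Hence $\log h$ has negative definite Hessian inside the oval, and $h$ has a unique critical point there. Move that point to the origin, and normalise the Hessian by a positive symmetric matrix. This gives $c-\xi^2-\eta^2+F$, with $F$ a cubic form. Decrease $c$ to a small number $\tau^2$ and rescale, obtaining $1-\xi^2-\eta^2+\tau F$. Finally, decrease $\tau$ to zero.

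Apply this from both ends of $I$. We obtain a family $h_\ell(\zeta)$, $\zeta\in\Omega$, equal to $h_\ell^1$ near $\Delta_1$, equal to $h^2$ near $\Delta_2$, and real and smooth on $I$. The ovals over $I$ join the discs in $\delta$ and $\delta'$ into a sphere $\sigma_\ell\subset\mathbb R^3$.

By (E), choose conjugation-invariant potentials $\psi_\ell$ equal to $|A_\ell^{-1}(\cdot)|^2$ on $\Delta_1\times(\text{large ball})$ and to $\psi'$ on $\Delta_2\times(\text{large ball})$.

Because $\Lambda$ is contractible, the family of spheres can be trivialised relative to its parts in the two blocks. So there is a fixed space
$$\Pi=Z^c\cup\sigma\cup Z',\qquad\sigma\cong S^2,$$
with a smooth family of embeddings $\iota_\ell:\Pi\to\{h_\ell=0\}$, equal to $A_\ell$ on $Z^c$ and to the inclusion on $Z'$. The form $\lambda_\Pi=\iota_\ell^*d^c\psi_\ell$ is independent of $\ell$ and vanishes on $\sigma$.

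Smooth objects on $\Pi$ are understood to extend to slightly larger copies of the two blocks. Locally, $\Pi$ lies either in one of these or in $\sigma$, so smooth functions on $\Pi$ extend to the ambient space.

### 5.5 Restoring the leading term

Now take $\ell=\ell_t$, and put $F_*=x^3+y^3$. The cubic part of $h^1_{\ell_t}$ has one real root and the two roots $C(t),\overline{C(t)}$. It therefore equals $F_*\circ G_t$ for a unique $G_t\in GL_2(\mathbb R)$ taking $C(t)$ to the root that defines $D$. The cubic part $\xi(\xi^2+\eta^2)$ of $h^2$ is also equivalent to $F_*$ over $\mathbb R$.

By the construction in §5.4, the cubic part of $h_{\ell_t}(\zeta)$ has the form
$$\tau(\zeta)\,F_*\circ G_t(\zeta).$$
Here $\tau\ge0$ vanishes exactly on a middle interval $I_0\subset I$, and $G_t(\zeta)$ is real and invertible off the interior of $I_0$. Loops in $GL_2(\mathbb R)$ are contractible in $GL_2(\mathbb C)$, since their determinants are real. So $G$ extends over $S^1\times I_0$ with values in $GL_2(\mathbb C)$.

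Add a small bump function to $\tau$ to make it positive, and absorb its cube root into $G$. We obtain $f_t(\zeta)\in\mathcal C$ such that $f_t(\zeta)\circ G_t(\zeta)$ is as close as we wish to $h_{\ell_t}(\zeta)$, in any fixed $C^r$ norm on $\Omega$.

By Mergelyan's theorem we may also take $f_t$ and $G_t$ polynomial in $\zeta$, of bounded degree and smooth in $t$. To see this, approximate the $r$th derivative, integrate, and use a partition of unity in $t$. Fix a closed disc $\Delta$ containing $\Omega$ in its interior.

**Lemma 5.** *If these approximations are close enough, there is $\epsilon_1>0$ with the following property. For each $t$ and each holomorphic $f:\Delta\to\mathcal C$ with $\sup|f-f_t|<\epsilon_1$, there are an embedding $\iota:\Pi\to\{f=0\}$ over $\Omega$ and a strictly psh function $\psi$ near $\Omega\times\mathbb C^2$ such that $\iota^*d^c\psi-\lambda_\Pi$ is exact. They depend smoothly on $(t,f)$.*

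*Over $\{|\zeta|\le2R/3\}$, in the coordinates $(\xi,\eta)=G_t(\zeta)^{-1}(x,y)$, we have $\psi=\psi_{\ell_t}$. There $\iota$ is obtained from $\iota_{\ell_t}$ by transport along the segment from $h_{\ell_t}$ to $f\circ G_t$.*

*Proof.* Work in the stated coordinates, where $f\circ G_t$ is $C^r$-close to $h_{\ell_t}$. Over discs slightly smaller than $\Delta_1$ and $\Delta_2$, use (T). On the rest of the sphere, move each oval within its own fibre onto the nearby curve $\{f\circ G_t=0\}$. Let the two constructions overlap on two annuli, over the interiors of the discs and away from the blocks. Interpolate there inside the smooth surface $\{f\circ G_t=0\}$. This defines $\iota$.

The form $\iota^*d^c\psi_{\ell_t}-\lambda_\Pi$ is small, and on the transported parts it is the differential of a small function. Up to an exact form, it is thus a small form $\vartheta$ supported in the middle of the sphere.

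The sphere is totally real. By prescribing normal derivatives we find a $C^2$-small function $u$, supported near its middle part and vanishing on it, with $\iota^*d^cu=-\vartheta$. Take $\psi=\psi_{\ell_t}+u$. ∎

## 6. The Lagrangians

### 6.1 The hypersurface

Put $m=n-2$ and $S=B_7\subset\mathbb C^2$. Let $S^c$ be the intersection of $S$ with a large ball.

The equation $q_S$ of $S$ and a holomorphic retraction $\pi$ give coordinates near $S^c$. For small $\epsilon$, the set $\{\pi\in S^c,\ |q_S|\le\epsilon\}$ is cut out by holomorphic inequalities in the polynomially convex set $\{|q_S|\le\epsilon\}\cap(\text{larger ball})$. By Oka–Weil it is polynomially convex. Rescaling gives a holomorphic embedding $S^c\times\Delta\to\Delta\times\Delta$ with polynomially convex image. Iterating gives such an embedding
$$e:(S^c)^m\times\Delta\longrightarrow\mathbb C^{m+1}=\mathbb C^{n-1}.$$

Choose a smooth map $\theta:S\to S^1$ dual to the real locus, and a graph $\Gamma\subset\operatorname{int}S^c$ onto which $S$ deformation retracts. By the Bishop–Mergelyan theorem, continuous functions on $\Gamma$ are uniform limits of holomorphic functions on $S$. Apply this to the coefficients of $f_{\theta(p_1)}$, and then apply Oka–Weil on the image of $e$. We get a polynomial map $f:\mathbb C^{n-1}\to\mathcal C$ and a ribbon neighbourhood $S'$ of $\Gamma$ such that
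$$\sup_\Delta\big|f(e(p,\cdot))-f_{\theta(p_1)}\big|<\epsilon_1/2\qquad\text{for all }p\in(S')^m.$$

Set $A(n,g)=6\deg f$. Nothing in the choice of $f$ depends on $\mu$, $\kappa$ or $j$.

For $a_i\ge A(n,g)$, form $Y=\{\tilde f=0\}$ as in Lemma 1, with $\epsilon$ and $c$ so small that Lemma 5 still applies. For each $p\in(S')^m$ we obtain an embedding $\iota_p:\Pi\to Y$ into the surface over $p$, and a function $\psi_p$.

### 6.2 Suspension

The pullback of $dz_1\wedge\dots\wedge dz_{n-1}$ by $e$ is homotopic, through nowhere zero forms, to a product of $d\zeta$ with framings of the $m$ factors. Use Lemma 4 and an isotopy to choose real-analytic nonseparating curves $\gamma_1,\dots,\gamma_m\subset S'$. They may have arbitrary winding numbers for these framings, and $\theta|_{\gamma_1}$ has degree $\pm1$. Put $\Theta=\gamma_1\times\dots\times\gamma_m$, and write $\iota:\Theta\times\Pi\to Y$ for the resulting embedding.

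**Lemma 6.** *There is a potential $\Phi$ on $\mathbb C^{n+1}$ such that $\iota^*d^c\Phi-\lambda_\Pi$ is exact on $\Theta\times\Pi$.*

*Proof.* Take holomorphic coordinates $t_i+\sqrt{-1}\,y_i$ near $\gamma_i=\{y_i=0\}$. Let $\Psi_0$ equal $\psi_p$ over $p\in\Theta$ and be independent of the $y_i$. By Lemma 5,
$$\iota^*d^c\Psi_0=\lambda_\Pi+dF+\sum H_i\,dt_i$$
for some functions $F,H_i$. Extend the $H_i$ to the ambient space, and put
$$\Psi=\Psi_0+\sum y_iH_i+K\sum y_i^2.$$
Since $d^cy_i=-dt_i$, we have $\iota^*d^c\Psi=\lambda_\Pi+dF$.

The Levi form of $\Psi$ is positive in the fibre directions along $\{y=0\}$. So for large $K$, $\Psi$ is strictly psh near $e(\Theta\times\Omega)\times(\text{large ball})$. This set is polynomially convex, because the $\gamma_i$ are nonseparating and $\Omega$ has connected complement. Apply (E). ∎

Equip $Y$ with $\Phi$. By Lemma 1 it is symplectomorphic to $Y_{\mathbf a}$.

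Inside the two blocks, perform Lagrangian surgery at the $g$ points where $\sigma$ meets $Q_s,Q_1',\dots,Q'_{g-1}$. This gives a family of genus $g$ surfaces $\Sigma^s\subset\Pi$. Define
$$L_s=\iota(\Theta\times\Sigma^s),\qquad T_j=\iota(\Theta\times Q_j).$$
They have the following properties.

**Isotopy and exactness.** The $L_s$ form a Lagrangian isotopy of $T^m\times\Sigma_g$. The group $H_1(\Sigma^s)$ is generated by loops in the tori that avoid the surgery necks. Hence $L_j$ is exact for integer $j$, as is $T_j$.

**Maslov class.** It is zero on $H_1(Q_s)$ and equals $(0,2d_i)$ on $H_1(Q_i')$. On $\gamma_i$ it is twice the winding number. The fibre contributes nothing to the latter, because $\det A_{\ell_t}$ is real and $\det G_t$ is nearly real on $\Delta_1$.

For $g\ge2$, every class in $H^1(\Sigma_g;\mathbb Z)$ is equivalent under a diffeomorphism to a multiple of a given primitive class. For $g=1$ the same holds in $H^1(T^n;\mathbb Z)$. So, after one reparametrisation, we can realise any given even class $\mu$.

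**Odd intersection.** Choose curves $\gamma_i^*\subset S'$ crossing $\gamma_i$ once. The tori $\iota_p(Q_j)$, for $p\in\prod\gamma_i^*$, sweep out an $n$-cycle. Its intersection number with $L_j$ is $Q_j\cdot\Sigma^j=Q_j\cdot\sigma=1$ mod $2$. Thus Proposition 2 applies to every $L_j$.

### 6.3 Discs on $T_j$

**Lemma 7.** *For $\alpha\in\{\alpha_j,\alpha_j'\}$ and every loop $c\subset Q_j$,*
$$\langle b_\alpha(T_j),[\gamma_1\times c]\rangle=\alpha\cdot c\pmod2.$$

*Proof.* The torus $T_j$ lies over the polynomially convex set $e(\Theta\times\{|\zeta|\le R/2\})$. Take a psh exhaustion $\varrho\ge0$ vanishing exactly on this set. Perturb the complex structure only over a small sublevel set of $\varrho$, and only in the fibres of the projection to $(S')^m$, keeping that projection holomorphic.

By the maximum principle, discs stay over this sublevel set. Their projections to $(S')^m$ lie in a product of annuli and have boundary on $\Theta$, so they are constant. The horizontal linearised operator is the standard $\bar\partial$-operator with constant boundary condition. It is surjective, with kernel $T_p\Theta$. Hence $\mathcal M_\alpha(T_j)$ is the moduli space, parametrised by $p\in\Theta$, of discs in the surfaces over $p$, and the two notions of regularity agree.

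All these discs lie over $\{|\zeta|<2R/3\}$. Deform the surfaces there along the segments of Lemma 5. Their fibrewise compactifications stay smooth, the tori stay exact, and the maximum principle continues to confine the discs. So the evaluation class does not change.

At the end of the deformation, the surface over $p$ is part of $Z$, fibred by $\ell_t$ with $t=\theta(p_1)$, and the torus is $Q_j$. The fibrewise compactification is obtained by blowing up the three points $E\cap\{\ell_t=0\}$ of $\bar Z$ and removing the proper transform of $E$. The divisor $D$ is the exceptional curve over $C(t)$.

Use one generic almost complex structure on $Z$ for all $p$, standard outside $Z^c$. Blowing down identifies our discs, and their linearised problems, with those of
$$\{u\in\mathcal M_\alpha(Q_j):u(0)=C(t)\}.$$
No such disc is lost: $\ell_t\circ u$ has no pole, so it stays in the required region.

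As $p_1$ traverses $\gamma_1$, the point $C(\theta(p_1))$ traces a cycle homologous to $\pm O$. Formula (4) gives the result. ∎

## 7. Proof of the theorem

For an exact Lagrangian $L$ and small $\epsilon>0$, let $L^\epsilon$ be the graph, in a Weinstein neighbourhood, of $\epsilon$ times a closed form representing $\mu_L$. It is $\epsilon$-monotone. The Liouville flow continues this to a Lagrangian isotopy $L^\kappa$, $\kappa\ge0$. If $\mu_L=0$ we take $L^\kappa=L$.

**Lemma 8.** *Suppose $\phi(L_i^\kappa)=L_j^\kappa$ for a symplectomorphism $\phi$ of $Y$. Put $L'=\phi(L_i)$, and identify $L'$ with $L_j$ through the isotopies just described. Then $b_\alpha(L')\ne0$ for $\alpha=\alpha_j$ and for $\alpha=\alpha_j'$.*

*Proof.* Put $T=T_j$ and $L=L_j$. Their intersection is $W=\Theta\times Q^\circ$, where $Q^\circ$ is $Q_j$ minus an open disc. We have $H_1(T)=H_1(W)\subset H_1(L)$. Give $L$ the tautological local system, and give $T$ the one that agrees with it on $W$.

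*Step 1. One of $HF(T,L)$ and $HF(L,T)$ is $H^*(W;\mathbb K)$, with $H^*(T)$ and $H^*(L)$ acting by restriction.*

By the local model for surgery, near $W$ the Lagrangian $L$ is the graph of $dF$ over $T$. Here $F=0$ on $W$, and on an exterior collar $F$ is a function of the collar coordinate with nonzero derivative. Choose a Morse function $h$ on $T$ equal near $\partial W$ to plus or minus the collar coordinate, with the same sign of derivative as $F$.

Replace $T$ by the graph of $-\epsilon\,dh$. For small $\epsilon$, its intersections with $L$ are exactly the critical points of $h$ in $W$. Floer strips have area $O(\epsilon)$, so by the monotonicity lemma they lie in any prescribed neighbourhood of $W$. On a small such neighbourhood $F+\epsilon h$ is $C^2$-small.

Floer's correspondence [F] identifies the strips with gradient lines, and the two local systems cancel. The result is the Morse complex of $W$ for one order of the Lagrangians, and that of $(W,\partial W)$ for the other. Each module structure counts strips with a boundary point on a cycle, so it becomes the Morse-theoretic product with the restricted class. Fix the order that gives $H^*(W)$.

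*Step 2. The same statement holds for $(T,L')$.*

There is nothing to prove if $\kappa=0$ or $\mu=0$, since then $L'=L$. Otherwise, $(L')^\epsilon=\phi(L_i^\epsilon)$ is joined to $L^\epsilon$ through monotone Lagrangians with positive constants. Rescaling this path by the Liouville flow makes the constant equal to $\epsilon$ throughout. So the two are Hamiltonian isotopic.

Consider Floer complexes over $\mathbb F_2[H_1(T)\oplus H_1(L)]$. After making $(T,L')$ transverse, a diffeomorphism close to the identity carries it to $(T^\epsilon,(L')^\epsilon)$. It carries the almost complex structures to tame ones. For these choices the two complexes are identical, and there are no holomorphic discs. The same applies to $(T,L)$.

By Hamiltonian invariance of monotone Floer cohomology [O], the complexes of $(T,L')$ and $(T,L)$ are therefore homotopy equivalent over the group ring. A degree one class acts by the derivative of the differential in the corresponding direction of the local system, so these actions are preserved. The cohomology rings of $T$ and $L$ are generated in degree one. This proves Step 2.

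*Step 3.* Apply (2) to the class $1\in H^*(W;\mathbb K)$. It gives $\beta_{L'}|_W=\beta_T|_W$. Comparing coefficients in (3),
$$b_\alpha(L')|_W=b_\alpha(T)|_W.$$
Since $\alpha$ is nonzero mod $2$, there is a loop $c\subset Q^\circ$ with $\alpha\cdot c$ odd. By Lemma 7, the right side is nonzero. ∎

Now fix $\mu$ and $\kappa$, and construct the $L_j$ with Maslov class $\mu$. The embeddings $L_j^\kappa$, $j\ge1$, are $\kappa$-monotone and pairwise Lagrangian isotopic.

Suppose that $L_i^\kappa$ is carried to $L_j^\kappa$ by a symplectomorphism. By Lemma 8, $\operatorname{Supp}(L_i)$ contains two classes whose wedge product in $\Lambda^2H_1(L_i;\mathbb Z)$ is nonzero and divisible by $2(j+1)^2$. By Proposition 2, $\operatorname{Supp}(L_i)$ is finite. So for each $i$ this happens for only finitely many $j$.

The sequence $L_j^\kappa$ therefore meets infinitely many orbits of the symplectomorphism group of $Y\cong Y_{\mathbf a}$. Choosing one member from each of these orbits proves the theorem. ∎
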